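\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Block regularity and Hoffman-Wang regularity]
{Block regularity and Hoffman-Wang regularity, one factor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this note is to give a short proof of a theorem of
Costa and Mir\'o-Roig: a coherent sheaf on $\PP^m\times\PP^n$ is
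$(0,0)$-regular in the sense of Hoffman and Wang exactly when it is
$(-m-n)$-regular with respect to the standard block collection of
line bundles. Adding up all the exterior powers of the Euler sequence
produces one exact sequence $0\to W\to\cO^N\to W(1)\to 0$ in which
$\cO$ is a direct summand of both ends. This gives a vanishing
criterion for a single factor, and the theorem follows, in both
directions at once, by applying the criterion twice. The same
argument works for any number of factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regularity of a coherent sheaf on $\PP^n$, defined by Mumford in
\cite{M}; Lecture 14, has several extensions to products of projective
spaces. Hoffman and Wang \cite{HW} require the cohomology of the sheaf
to vanish along certain staircases of twists. Costa and Mir\'o-Roig
\cite{CMR} require the vanishing of the higher $\Ext$ groups from the
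mutations of a block collection. The main theorem of the latter paper
(\cite{CMR}; Theorem 5.5) says that on $\PP^m\times\PP^n$ these two
conditions, suitably normalized, are equivalent.

\vskip 2mm Our aim is to simplify the proof of this theorem. In
\cite{CMR}, one implication takes two inductions together with
\cite{HW}; Proposition 2.7, which in turn is proved by restriction to
general hyperplanes and a double induction. The other implication
takes seven interlocking inductions. These keep track of the twists
and of the bundles $\Omega^a(a)$ on the two factors simultaneously.
We make two changes. First, we replace the bundles $\Omega^a(a)$ by
their direct sum, which is its own syzygy bundle up to a twist, so
that the index $a$ disappears. Second, we prove an \emph{equivalence}
for one factor, with an arbitrary sheaf and an arbitrary cohomological
threshold, so that the factors can be treated one after the other.
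What remains is one exact sequence and one recursion. No property of
either notion of regularity is assumed.

\vskip 2mm The ingredients are classical, and the closest earlier work
is the following. The exterior powers of the Euler sequence are also
the tool of \cite{CMR}. For the identity map of $\PP^n$ and threshold
$0$, our Lemma \ref{key} amounts to Mumford's lemma together with
\cite{CMRg}; Proposition 3.7. The use of the Koszul complex, in place
of hyperplane sections, to prove Mumford's lemma is well known (see
\cite{L}; Section 1.8), and a version of that lemma with an arbitrary
threshold appears in \cite{T}; Section 3. On multiprojective spaces,
Berkesch, Erman and Smith (\cite{BES}; Section 2) use the same bundles
and the resolution of the diagonal to study the regularity of Maclagan
and Smith \cite{MS}. Bruce, Cranton Heller and Sayrafi (\cite{BCS};
Section 6) relate the Hoffman-Wang staircases to linear resolutions of
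truncated modules, using a spectral sequence which identifies Betti
numbers with the cohomology of the sheaf tensored with these bundles.
What we claim here is only the shorter proof.

\vskip 2mm The note is organized as follows. Section 2 recalls the
block collection and turns the definition of regularity into a
cohomological condition. Section 3 contains the lemma on one factor,
and section 4 deduces the theorem. Section 5 closes with a remark and
a question.

\vskip 4mm\noindent\underline{Notation} We work over $\CC$, as in
\cite{CMR}, although the arguments hold over any field. On
$X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ we write $p_l$ for the $l$-th
projection and $d=n_1+\cdots+n_r$. For $a=(a_1,\dots,a_r)$ we put
$|a|=\sum_l a_l$ and $F(a)=F\otimes\bigotimes_l p_l^*\cO(a_l)$.

\section{Basic facts on blocks and mutations}

Besides the K\"unneth formula, we need two standard facts on $\PP^n$
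(see \cite{OSS}; Chapter I, \S 1.1). The exterior powers of the Euler
sequence are exact sequences of vector bundles
\begin{equation}\label{euler}
0\longrightarrow\Omega^a(a)\longrightarrow\cO^{\binom{n+1}{a}}
\longrightarrow\Omega^{a-1}(a)\longrightarrow 0,
\qquad 0\le a\le n+1,
\end{equation}
where $\Omega^{-1}=\Omega^{n+1}=0$ and $\Omega^n=\cO(-n-1)$. By Bott's
formula,
\begin{equation}\label{bott}
H^\bullet(\cO(-t))=0\ \ (1\le t\le n),\qquad
H^\bullet(\Omega^a(t))=0\ \ (1\le t\le a\le n).
\end{equation}

Let $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$. The $d$-block collection
considered in \cite{CMR} is $\cB=(\cE_0,\dots,\cE_d)$, where
\[
\cE_{d-j}=\{\cO_X(-a)\mid 0\le a_l\le n_l\text{ for all }l,\ |a|=j\}.
\]
If $\cO_X(-c)$ and $\cO_X(-b)$ are distinct members of $\cB$ and
$|c|\le|b|$, then $c_l<b_l$ for some $l$. So \eqref{bott} and the
K\"unneth formula give
\begin{equation}\label{orth}
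\Ext^\bullet(\cO_X(-c),\cO_X(-b))=0.
\end{equation}
The {\bf right mutation} $R_\cE A$ of an object $A$ of the bounded
derived category of $X$ through a block $\cE$ is the cone of the
canonical map
\begin{equation}\label{coev}
A\longrightarrow C_\cE(A):=\bigoplus_{L\in\cE}\Ext^\bullet(A,L)^*\otimes L
\end{equation}
(see \cite{KN} and \cite{CMR}; Remark 3.4). For $E\in\cE_{d-j}$ one
writes $R^{(j)}E=R_{\cE_d}\cdots R_{\cE_{d-j+1}}E$, with $R^{(0)}E=E$.

In \cite{CMR}; Definition 4.5, $t$-regularity with respect to $\cB$ is
defined for every integer $t$. The theorem concerns $t=-d$, where the
definition reads as follows.

\begin{definition}\label{defB}
A coherent sheaf $F$ on $X$ is {\bf $(-d)$-regular with respect to
$\cB$} if $\Ext^q(R^{(j)}E,F)=0$ for all $q>0$, $0\le j\le d$ and
$E\in\cE_{d-j}$.
\end{definition}

The objects $R^{(j)}E$ are known. They are listed in \cite{CMR};
Example 3.7 (2), where the computation is omitted. We supply one so
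that the proof starts from the definition.

\begin{proposition}\label{dual}
For $\cO_X(-a)\in\cE_{d-j}$ we have
\[
R^{(j)}\cO_X(-a)\cong Q_a:=
\bigl(\Omega^{a_1}_{\PP^{n_1}}(a_1)\boxtimes\cdots\boxtimes
\Omega^{a_r}_{\PP^{n_r}}(a_r)\bigr)^*.
\]
\end{proposition}

\begin{proof}
Twisting, splicing and dualizing the sequences \eqref{euler}, we get
on $\PP^{n_l}$ the truncated Koszul resolution
\[
\cO(-a_l)\longrightarrow\cO(1-a_l)^{n_l+1}\longrightarrow\cdots
\longrightarrow\cO^{\binom{n_l+1}{a_l}}
\]
of $(\Omega^{a_l}(a_l))^*$. The external tensor product of these is a
resolution
\[
0\longrightarrow K^0\longrightarrow\cdots\longrightarrow K^j
\longrightarrow Q_a\longrightarrow 0
\]
in which $K^0=\cO_X(-a)$ and $K^i$ is a direct sum of members of
$\cE_{d-j+i}$. Cut it into exact sequences
\begin{equation}\label{cut}
0\longrightarrow Z^{i-1}\longrightarrow K^i\longrightarrow Z^i
\longrightarrow 0,\qquad 1\le i\le j,
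\end{equation}
with $Z^0=\cO_X(-a)$ and $Z^j=Q_a$. Fix $i$ and put
$\cE=\cE_{d-j+i}$. It suffices to show that $Z^i\cong R_\cE Z^{i-1}$.

Let $L=\cO_X(-b)\in\cE$. As $|b|<|a|$, we have $1\le a_l-b_l\le a_l$
for some $l$, so $\Ext^\bullet(Q_a,L)=0$ by \eqref{bott} and the
K\"unneth formula. By \eqref{orth}, $\Ext^\bullet(K^h,L)=0$ for $h>i$.
Going down the sequences \eqref{cut} from $Z^j$, we obtain
$\Ext^\bullet(Z^i,L)=0$. Hence $Z^{i-1}\to K^i$ induces an isomorphism
$C_\cE(Z^{i-1})\to C_\cE(K^i)$. The map $K^i\to C_\cE(K^i)$ is also an
isomorphism, by \eqref{orth} and $\Ext^\bullet(L,L)=\CC$. By
naturality, $Z^{i-1}\to K^i$ is therefore identified with the map
\eqref{coev} for $A=Z^{i-1}$, and its cone is $Z^i$.
\end{proof}

\section{Regularity with respect to one factor}

On $\PP^n$ consider the vector bundle
\[
W=W_{\PP^n}:=\bigoplus_{a=0}^n\Omega^a(a).
\]
The direct sum of the $n+2$ sequences \eqref{euler} is an exact
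sequence
\begin{equation}\label{W}
0\longrightarrow W\longrightarrow\cO^N\longrightarrow W(1)
\longrightarrow 0,\qquad N=2^{n+1}.
\end{equation}
Moreover, $\cO$ is a direct summand both of $W$ (take $a=0$) and of
$W(1)$ (take $a=n$). The next lemma uses nothing else about $W$.

\begin{lemma}\label{key}
Let $p:X\to\PP^n$ be a morphism from a projective variety, let $G$ be
a coherent sheaf on $X$ and let $k\ge0$ be an integer. Write
$G(s)=G\otimes p^*\cO(s)$. The following are equivalent:
\begin{itemize}
\item[(a)] $H^q(G\otimes p^*W)=0$ for all $q>k$;
\item[(b)] $H^q(G(-s))=0$ for all $s\ge1$ and $q\ge k+s$;
\item[(c)] $H^{k+s}(G(-s))=0$ for all $s\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\ge0$ put $G_s=G(-s)\otimes p^*W$, and let $P_s$ be the statement
\[
H^q(G_s)=0\quad\text{for all }q>k+s.
\]
Thus (a) is $P_0$. Being locally split, \eqref{W} gives for each
$s\ge1$ an exact sequence
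\[
0\longrightarrow G_s\longrightarrow G(-s)^N\longrightarrow G_{s-1}
\longrightarrow 0
\]
in which $G(-s)$ is a direct summand of both ends. We claim that
\begin{equation}\label{rec}
P_{s-1}\iff\bigl(P_s\ \text{ and }\ H^{k+s}(G(-s))=0\bigr).
\end{equation}
Indeed, by passing to this summand, either side of \eqref{rec} implies
$H^q(G(-s))=0$ for all $q\ge k+s$. The long exact sequence then gives
$H^q(G_{s-1})\cong H^{q+1}(G_s)$ for all $q\ge k+s$, and the other side
follows.

If (a) holds, then every $P_s$ holds by \eqref{rec}, and (b) follows
since $G(-s)$ is a summand of $G_{s-1}$. Clearly (b) implies (c). If
(c) holds, then \eqref{rec} makes all the $P_s$ equivalent. As $P_s$
is true for $s\ge\dim X$, we get (a).
\end{proof}

\section{Comparison of the regularities on multiprojective spaces}

Let $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ and put
$W_l=p_l^*W_{\PP^{n_l}}$. The bundle $W_1\otimes\cdots\otimes W_r$ is
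the direct sum of the bundles $Q_a^*$. So, by Proposition \ref{dual},
a coherent sheaf $F$ is $(-d)$-regular with respect to $\cB$ if and
only if
\begin{equation}\label{Breg}
H^q(F\otimes W_1\otimes\cdots\otimes W_r)=0\quad\text{for all }q>0.
\end{equation}
The other notion of regularity is that of \cite{HW}; Section 2.

\begin{definition}\label{defHW}
A coherent sheaf $F$ on $\PP^m\times\PP^n$ is {\bf $(0,0)$-regular in
the sense of Hoffman and Wang} if $H^i(F(u,v))=0$ whenever $i\ge1$,
$u<0$, $v<0$ and $u+v=-i-1$; that is, if
\[
H^{s+t-1}(F(-s,-t))=0\quad\text{for all }s,t\ge1.
\]
\end{definition}

\begin{theorem}[Costa and Mir\'o-Roig]\label{main}
Let $d=m+n$. For a coherent sheaf $F$ on $\PP^m\times\PP^n$, being
$(-d)$-regular with respect to $\cB$ is equivalent to being
$(0,0)$-regular in the sense of Hoffman and Wang.
\end{theorem}

\begin{proof}
We have
\begin{align*}
&H^q(F\otimes W_1\otimes W_2)=0&&\text{for all }q>0\\
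\iff\ &H^q(F(-s,0)\otimes W_2)=0&&\text{for all }s\ge1,\ q>s-1\\
\iff\ &H^{s+t-1}(F(-s,-t))=0&&\text{for all }s,t\ge1.
\end{align*}
The first step is (a)$\Leftrightarrow$(b) of Lemma \ref{key} with
$p=p_1$, $G=F\otimes W_2$ and $k=0$. The second is
(a)$\Leftrightarrow$(c), applied for each $s$ with $p=p_2$,
$G=F(-s,0)$ and $k=s-1$. The first line is \eqref{Breg} and the last
is Definition \ref{defHW}.
\end{proof}

Each further factor costs one more application of the lemma.

\begin{corollary}
A coherent sheaf $F$ on $\PP^{n_1}\times\cdots\times\PP^{n_r}$ is
$(-d)$-regular with respect to $\cB$ if and only if
\[
H^{s_1+\cdots+s_r-r+1}(F(-s_1,\dots,-s_r))=0
\quad\text{for all }s_1,\dots,s_r\ge1.
\]
\end{corollary}

\begin{proof}
For $0\le l\le r-1$, let $S_l$ be the statement that
\[
H^q\bigl(F(-s_1,\dots,-s_l,0,\dots,0)\otimes
W_{l+1}\otimes\cdots\otimes W_r\bigr)=0
\]
for all $s_1,\dots,s_l\ge1$ and all $q>s_1+\cdots+s_l-l$. Then $S_0$
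is \eqref{Breg}. Apply Lemma \ref{key} with $p=p_{l+1}$ and
$k=s_1+\cdots+s_l-l$. For $l<r-1$, (a)$\Leftrightarrow$(b) gives
$S_l\Leftrightarrow S_{l+1}$. For $l=r-1$, (a)$\Leftrightarrow$(c)
shows that $S_{r-1}$ is equivalent to the stated vanishing.
\end{proof}

\section{Final remark and a question}

\begin{remark}
The persistence of regularity under positive twists (\cite{HW};
Proposition 2.7) is an input in \cite{CMR}, whereas here it is a
by-product. Let $F$ be $(0,0)$-regular. Using (b) in place of (c) in
the second step of the proof of Theorem \ref{main}, we get
$H^q(F(-s,-t))=0$ for $s,t\ge1$ and $q\ge s+t-1$. The middle line of
that proof gives $H^s(F(-s,0))=0$ for $s\ge1$, because $\cO_X$ is a
summand of $W_2$. Hence $F(0,1)$ is $(0,0)$-regular, and by symmetry
so is $F(1,0)$.
\end{remark}

Block regularity is also defined on quadrics and Grassmannians, whose
standard block collections contain bundles of higher rank. We have not
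treated these varieties.

\begin{problem}
Find a substitute for \eqref{W} which allows block regularity on
products of quadrics and Grassmannians to be tested one factor at a
time.
\end{problem}

\end{document}
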